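\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.14in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
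\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}

\title{Algebraic independence of Frobenius constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The \emph{Frobenius constants} $\kappa_{\rho,n}$ of a differential operator $L$ first appeared in the work of Golyshev and Zagier on the gamma conjecture \cite{GZ}. For hypergeometric $L$ they are the Taylor coefficients of a quotient of classical gamma functions. For the operator in Ap\'ery's proof that $\zeta(3)$ is irrational, Golyshev and Zagier found numerically that the constants are polynomials in zeta values up to $n=10$, while the next one involves the multiple zeta value $\zeta(3,5,3)$. They asked what these numbers are motivically. Bloch and Vlasenko \cite{BV} expressed the generating series of the $\kappa_{\rho,n}$ through a \emph{motivic gamma function} and deduced that the constants of a Picard--Fuchs operator are periods. They expected these periods not to be multiple zeta values in general, and asked what is special about the examples where they seem to be. Kerr \cite{Ke} has since developed the interpretation of the constants by limiting mixed Hodge structures, and Roy and Vlasenko \cite{RV} have written them, for families of elliptic curves, as iterated integrals of modular forms. These works leave open how many algebraic relations the constants satisfy.

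We show that there are almost none. Let $L$ be an irreducible Picard--Fuchs operator whose monodromy is not hypergeometric, normalized as in Assumption~\ref{L-assum}. Our main result (Theorem~\ref{main}) says that \emph{all but finitely many of its Frobenius constants along a direct path are algebraically independent} as motivic periods. They remain so over the ring generated by all zeta values, all periods of pure motives and all multiple zeta values of a given depth (Corollary~\ref{depth}). Thus in Ap\'ery's example zeta values must eventually fail to suffice. For a rational variation of Hodge structure, one finite dimensional cohomology group decides between two extremes (Corollary~\ref{tate}). Either every constant is a period of a Hodge--Tate structure, or almost all of them are algebraically independent over the ring of all such periods. In the second case only finitely many can be multiple zeta values, as Bloch and Vlasenko expected. Their examples fall under the first case. For arbitrary paths, and more generally for motivic gamma functions, we prove the independence of at least half of the Taylor coefficients, and one half is optimal.

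These results are unconditional for motivic periods. To transfer them to the complex numbers $\kappa_{\rho,n}$ one needs a form of the period conjecture, stated as (P) in Section~\ref{sec:hodge}, whose proof has just been announced \cite{O}. It turns a question of transcendence into a question about a Mumford--Tate group, and it is the latter question that we answer.

The paper is organized as follows. In Section~\ref{sec:hodge} the Galois group of mixed Hodge structures is made to act on the Taylor coefficients of a gamma function. Actions of this kind go back to Ihara \cite{Ih} for the beta function, and were studied by Brown and Dupont \cite{BD} for Lauricella functions. Section~\ref{sec:asymptotics} contains the analytic input. Complex conjugation reflects the $s$-plane in the imaginary axis, while gamma functions have asymptotic expansions in slightly more than a half-plane. Liouville's theorem then forces the action to be irreducible. Section~\ref{sec:frobenius} states the main theorem and Section~\ref{sec:proof} proves it. The point is that an irreducible graded Lie algebra of matrices over $\C[s]$ is nearly a loop algebra, a phenomenon known from \cite{Pi} and \cite{BSZ}. Section~\ref{sec:tate} treats the question about multiple zeta values.

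\section{Motivic gamma functions and Hodge structures}\label{sec:hodge}

We use motivic periods in the sense of realizations, following \cite{Br}. Consider the Tannakian category of rational mixed Hodge structures $V$ equipped with a $\Qb$-form $V_{DR}$ of $V_\C$ on which both filtrations are defined. An object is \emph{geometric} if it lies in the Tannakian subcategory generated by the cohomology of pairs of varieties over $\Qb$. Let $\sT(V)$ be the torsor of tensor isomorphisms from the de Rham to the Betti functor on the category generated by $V$. A \emph{motivic period} of $V$ is a regular function on the $\Qb$-variety $\sT(V)$. Its numerical value is its value at the period matrix $\Pi\in\sT(V)(\C)$.

The variety $\sT(V)$ is smooth and irreducible. Indeed, an object with finite Tannaka group has trivial Hodge structure and algebraic periods, so it is trivial. Motivic periods which are algebraically independent over $\Qb$ in this sense are also independent in any finer theory, such as Nori's. For statements about numerical values we shall need the following.

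\begin{itemize}
\item[(P)] \emph{If $V$ is geometric, a motivic period of $V$ which vanishes at $\Pi$ vanishes on the orbit of $\Pi$ under the complex points of the Mumford--Tate group of $V$.}
\end{itemize}

This follows from Grothendieck's period conjecture, and a proof was announced in December 2026 in \cite{O}. We know that work through the accounts in \cite[\S4]{X} and \cite[\S8]{Is} and have not checked it. We therefore keep (P) as an explicit hypothesis. It is used only in Theorem~\ref{main}(iii).

Let $\bG$ be the complexified Tannaka group of real mixed Hodge structures. It maps to every complexified Mumford--Tate group, and so acts on $\sT(V)_\C$. We recall its structure from \cite{D2}; see also \cite[\S2]{CKS}. One has $\bG=\bU\rtimes\bT$, where $\bT=\G_m^2$ acts through Deligne's bigrading $V_\C=\bigoplus I^{p,q}$, with $I^{p,q}\subset F^p$. The group $\bU$ is pro-unipotent, and only types $(-a,-b)$ with $a,b\ge1$ occur in its Lie algebra. There is an element $u\in\bU(\C)$ such that
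\begin{equation}\label{u}
\overline{I^{q,p}}=u\,I^{p,q}
\end{equation}
in every $V$. Let $\bG_1$ be the subgroup acting trivially on $\Q(1)$. Then $\Lie\bG_1=\Lie\bU\oplus\C h$, where $h$ acts on $I^{p,q}$ by $p-q$.

\medskip

Let $U=\G_m\setminus S$ with $S$ finite, let $t$ be the coordinate and put $D=t\,d/dt$. We write $\sigma_c$ for the local monodromy at $c$. Let $X\to U$ be a smooth projective morphism over $\Qb$. Denote by $\E$ the local system formed by the groups $H^w(X_t,\Q)$, and by $E$ the module of global sections of the Gau\ss--Manin connection over $\C$.

Let $\sL_k$ be the variation of mixed Hodge structure on $\sO[s]/s^k$ with connection $d+s\,dt/t$, in which $s^j$ has type $(-j,-j)$ and the rational horizontal sections are $t^{-s}\Q[2\pi is]$. It is a symmetric power of the Kummer variation $H^1(\G_m,\{1,t\})(1)$. We may assume that $1\in S$. The groups
\[
V_k=H^1(U,\E\otimes\sL_k)
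\]
carry mixed Hodge structures \cite{SZ,Sa}, and they are geometric by the Leray spectral sequence \cite{Ar}. Put
\[
\K=\C((s)),\qquad \sH_E=\bigl(\varprojlim V_{k,\C}\bigr)[1/s].
\]
The group $\bG$ acts on $\sH_E$, and $\bG_1$ acts $\K$-linearly. Since $2\pi is$ is real, complex conjugation on $\sH_E$ is semilinear for the involution
\[
f^*(s)=\overline{f(-\bar s)}.
\]

We introduce coordinates on $\sH_E$. For $c\in S$ let $\gamma_c^+$ (resp.\ $\gamma_c^-$) be the loop which leaves $0$ along the segment $[0,c]$, circles $c$ and returns the same way. Points of $S$ inside the segment are avoided by detours to its left (resp.\ right). Fix $\arg c$, with the same value for points on a common ray. This fixes a branch of $t^s$. For a section $\ve$ of $\E_\C^\vee$ at a point of the segment near $c$, and for $v\in E$, put
\[
\xi^\pm_{c,\ve}(v)=\int_{\gamma_c^\pm}\langle v,\ve\rangle\,t^s\,\frac{dt}t\quad(\operatorname{Re}s\gg0),\qquad \hat\xi^\pm_{c,\ve}=c^{-s}\xi^\pm_{c,\ve}.
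\]
The operator $\sigma_0-1$ on $\E^\vee\otimes t^s$ is invertible over $\Q(e^{2\pi is})$. So the two ends of the loop can be replaced by a small circle about $0$, as in \cite[Lemma 14, Proposition 15]{BV}. Consequently these integrals are meromorphic on $\C$, and they become entire of exponential type when multiplied by a polynomial in $e^{2\pi is}$. The curve $U$ has the homotopy type of a bouquet formed by the circle and the loops. Hence, for either sign, and with $\ve$ running through a basis at each $c$, the expansions of the $\xi^\pm_{c,\ve}$ at $s=0$ are a system of $\K$-linear coordinates on $\sH_E$. For real $\ve$ they transform complex conjugation into $*$.

By a \emph{cycle} we mean a linear combination $\xi$ over $\Qb(e^{2\pi is})$ of the $\xi^\pm_{c,\ve}$ with rational $\ve$. A cycle is \emph{direct} if it is one of the $\xi^\pm_{c,\ve}$. Up to periodic denominators, the functions $\xi(v)$ are the motivic gamma functions of \cite{BV}. They satisfy
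\begin{equation}\label{mellin}
\xi(Dv)=-s\,\xi(v),\qquad \xi(tv)(s)=\xi(v)(s+1).
\end{equation}

\begin{defn}\label{lift}
Let $v\in E$ be defined over $\Qb$, and write $\xi(v)=\sum g_ns^n$. For large $k$, the coefficient of $(2\pi is)^n$ in $\xi$ is a $\Qb$-combination $\xi_n$ of rational linear forms on $V_k$. Thus $g_n=(2\pi i)^n\xi_n(v)$ is the numerical value of a motivic period $g_n^\fm$ of $V_k\oplus\Q(1)$. For $g\in\bG_1(\C)$ we have
\begin{equation}\label{orbit}
\sum_n g_n^\fm(g\Pi)\,s^n=\xi(gv).
\end{equation}
\end{defn}

Let $s$ act on $E$ as $-D$. Then $V_{k,\C}=E/s^kE$, so $E$ spans $\sH_E$ by Nakayama's lemma. The space $E(s)=\C(s)\otimes_{\C[s]}E$ has dimension $|S|\rank E$, the absolute value of the Euler characteristic \cite{LS}. This is also the dimension of $\sH_E$, and therefore $\sH_E=\K\otimes_{\C(s)}E(s)$. Vectors of $E(s)$, and subspaces spanned by such vectors, will be called \emph{algebraic}.

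\begin{lem}\label{algebraic}
The spaces $I^{p,q}\subset\sH_E$ consist of algebraic vectors, and $\overline{E(s)}=uE(s)$.
\end{lem}

\begin{proof}
Let $\widetilde E$ be Deligne's canonical extension of $E$ to $\P^1$. The canonical extension of $E\otimes\sL_k$ is $\widetilde E[s]/s^k$, and $F^pV_k$ is the image of the first hypercohomology of the complex
\[
\bigoplus_{j<k}s^jF^{p+j}\widetilde E\longrightarrow\bigoplus_{j<k}s^jF^{p-1+j}\widetilde E\otimes\Omega^1_{\P^1}\bigl(\log(\P^1\setminus U)\bigr).
\]
As $F^{w+1}\widetilde E=0$, the condition $j<k$ can be dropped for large $k$. So a single finite dimensional space maps to $E[s]/(D+s)E[s]=E$, and from there onto $F^pV_k$ for all large $k$. It then maps onto $\varprojlim F^pV_k$. This proves the first assertion. The $I^{p,q}$ span $\sH_E$ over $\K$, hence they span $E(s)$ over $\C(s)$. The second assertion now follows from \eqref{u}.
\end{proof}

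\begin{assum}\label{M-assum}
From now on $M\subset E$ is an irreducible subconnection defined over $\Qb$ such that
\begin{itemize}
\item[(i)] $d:=\sum_{c\in S}\rank(\sigma_c-1\,|\,M)\ge2$;
\item[(ii)] $M$ is not isomorphic to its pull-back by $t\mapsto\zeta t$ for any $\zeta\ne1$.
\end{itemize}
\end{assum}

By \cite[Proposition 1.13]{D1}, $\E_\C$ is a sum of irreducible complex variations tensored with constant Hodge structures. We choose the embedding of $M$ in the last step of the Hodge filtration on the space of horizontal maps $M\to E$, which is defined over $\Qb$. Then $M$ is the image of a horizontal projector of type $(0,0)$. The real and imaginary parts of this projector are endomorphisms of the real variation $\E_\R$, so $\K\otimes M(s)$ is stable under $\bG$.

Let $M_0$ be the set of $v\in M$ such that $\langle v,\ve\rangle$ is holomorphic at $c$ for all $c\in S$ and all $\sigma_c$-invariant $\ve$. This is the middle extension of $M$ to $\G_m$, a simple module over $\sD=\C[t^{\pm1}]\langle D\rangle$; see \cite[\S2.9]{Ka}. For invariant $\ve$ the function $\hat\xi^\pm_{c,\ve}(v)$ is a residue. It is a polynomial in $s$, and it vanishes exactly when $\langle v,\ve\rangle$ is holomorphic at $c$. It follows that
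\[
\sH:=\K\otimes M_0(s)
\]
has dimension $d$ and is the kernel, in $\K\otimes M(s)$, of restriction to the punctured disks about the points of $S$. Restriction is a morphism of mixed Hodge structures, so $\sH$ is stable under $\bG$.

\begin{lem}\label{simple}
\emph{(i)} A cycle which does not vanish on $M_0$ is injective on $M_0(s)$.

\emph{(ii)} If a $\C(s)$-linear combination of the $\hat\xi^+_{c,\ve}$ kills a non-zero vector of $M_0(s)$, then it kills $M_0(s)$.
\end{lem}

\begin{proof}
Since $M_0$ is simple and $d>0$, it embeds in $M_0(s)$. Every non-zero $\sD$-submodule of $M_0(s)$ meets $M_0$, hence contains it. So $M_0(s)$ is a simple module over $\C(s)\langle t^{\pm1}\rangle$, it determines $M_0$, and its endomorphisms are constants. By \eqref{mellin} the kernel of a cycle is a submodule, which gives (i).

For each $c$ choose a $\C$-basis $(\hat\xi_{c,k})_k$ of the space of restrictions of the $\hat\xi^+_{c,\ve}$ to $M_0$. Consider the map $(v_{c,k})\mapsto\sum\hat\xi_{c,k}(v_{c,k})$ from $\bigoplus_{c,k}M_0(s)$ to meromorphic functions. It commutes with the shift $s\mapsto s+1$ if the shift acts on the summand $(c,k)$ by $t/c$. The summands are simple, and for different $c$ they are not isomorphic, by Assumption~\ref{M-assum}(ii). A non-zero kernel would therefore give a $\C$-linear relation among the $\hat\xi_{c,k}$ for a single $c$. So the map is injective, and (ii) follows.
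\end{proof}

\section{Asymptotics and complex conjugation}\label{sec:asymptotics}

The direct cycles play the role of Birkhoff's canonical solutions of a difference equation. We need only the following consequence of their asymptotic expansions.

\begin{defn}
A meromorphic function $f$ on $\C$ is \emph{tame} in an open sector if $f=0$, or if in each closed subsector one has $|s|^{-A}\le|f(s)|\le|s|^A$ for some $A$ and all large $|s|$.
\end{defn}

By Liouville's theorem, a function which is tame in sectors covering all directions is rational.

\begin{lem}\label{tame}
For small $\eta>0$ put
\[
\Sigma^+=\{-\tfrac\pi2<\arg s<\tfrac\pi2+\eta\},\qquad\Sigma^-=\{-\tfrac\pi2-\eta<\arg s<\tfrac\pi2\}.
\]
For either sign, every element of the field generated over $\C(s)$ by the functions $\hat\xi^\pm_{c,\ve}(v)$ is tame in $\Sigma^\pm$. Moreover, $\xi^\pm_{c,\ve}(v)\ne0$ unless $\langle v,\ve\rangle$ is holomorphic at $c$.
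\end{lem}

\begin{proof}
Put $t=ce^{-x}$ and $\phi(x)=\langle v,\ve\rangle$. Up to sign, $\hat\xi^\pm_{c,\ve}(v)$ is the integral of $\phi(x)e^{-sx}dx$ over a Hankel contour around a ray $\arg x=\theta$, where $\mp\theta$ is small and positive. The singular points of $\phi$ form a discrete subset of a vertical strip. So for small $\eta$ any $\theta$ with $0<\mp\theta<\eta$ can be used.

Near $x=0$ the function $\phi$ is a finite sum of terms $x^\alpha(\log x)^k\phi_{\alpha,k}(x)$, with $\alpha\in\Q$ and $\phi_{\alpha,k}$ holomorphic. The $\phi_{\alpha,k}$ can be expressed through the branches of $\phi$, so they continue along these rays with at most exponential growth. By Borel--Laplace theory \cite[Chapters 4, 5]{Ba}, the integral is a finite sum
\[
\sum s^\beta(\log s)^kf_{\beta,k}(s),\qquad\beta\in\Q,
\]
in which each $f_{\beta,k}$ has an asymptotic expansion in $1/s$ of Gevrey order one in $\Sigma^\pm$. The expansion is obtained by termwise integration, and it is zero only if $\phi$ is holomorphic at $0$.

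Sums of this shape form a ring containing $\C(s)$. In any such sum we can take the $\beta$ distinct modulo $\Z$. If some $f_{\beta,k}$ has a non-zero expansion, the sum is asymptotic to a non-zero multiple of some $s^{\beta'}(\log s)^{k'}$, and so it is tame. Otherwise every $f_{\beta,k}$ is zero by Watson's theorem, because the opening of $\Sigma^\pm$ exceeds $\pi$. Finally, quotients of tame functions are tame.
\end{proof}

For the rest of this section choose a real basis of sections $\ve$ at each $c$. Write $\xi_j^\pm$ for the resulting coordinates on $\sH_E$, and $c_j$ for the corresponding points.

\begin{prop}\label{irreducible}
Let $Y\subset\sH$ be a $\K$-subspace such that $Y$ and $u^{-1}Y$ are algebraic. Then $Y=0$ or $Y=\sH$.
\end{prop}

\begin{proof}
Suppose $Y\neq0$. By Lemma~\ref{algebraic}, $\overline Y\subset\sH_E$ is algebraic. Choose algebraic bases of $Y$ and $\overline Y$. Their Pl\"ucker coordinates with respect to the $\xi_j^\pm$ have the form $c_J^s\,p_J^\pm$ and $c_J^s\,q_J^\pm$. Here $c_J^s=\prod_{j\in J}c_j^s$, and $p_J^\pm$, $q_J^\pm$ are tame in $\Sigma^\pm$. Applying $*$ to the coordinates of $\overline Y$ gives a multiple of those of $Y$. As $(c^s)^*=\bar c^{\,-s}$, any two non-zero coordinates satisfy
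\begin{equation}\label{plucker}
\frac{p_J^\pm}{p_{J'}^\pm}=\Bigl|\frac{c_{J'}}{c_J}\Bigr|^{2s}\Bigl(\frac{q_J^\pm}{q_{J'}^\pm}\Bigr)^*.
\end{equation}
The last factor is tame in the mirror image of $\Sigma^\pm$ in the imaginary axis. This mirror image and $\Sigma^\pm$ have an open sector in common, so $|c_J|=|c_{J'}|$. Thus $|c_J|$ has a single value $b^\pm$ on all $J$ with $p_J^\pm\ne0$.

The difference $\xi_j^+-\xi_j^-$ is a $\C$-linear combination of the $\xi_k^-$ for which $c_k$ lies strictly between $0$ and $c_j$. Hence $c_J^s(p_J^+-p_J^-)$ is a combination of the $c_{J'}^s\,p_{J'}^-$ with $|c_{J'}|<|c_J|$. It follows that $p_J^+=p_J^-$ whenever $|c_J|\le b^-$. In particular $b^+=b^-$, and then $p_J^+=p_J^-$ for all $J$.

By \eqref{plucker} the quotients $p^+_J/p^+_{J'}$ are now tame in $\Sigma^+$, in $\Sigma^-$ and in both mirror images. So they are rational. This means that $Y$ is cut out by $\C(s)$-linear combinations of the $\hat\xi_j^+$. By Lemma~\ref{simple}(ii) each of these vanishes on $\sH$.
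\end{proof}

Let $\sA$ be the ring of meromorphic functions which are quotients of entire functions of exponential type, have all their poles in a horizontal strip, and grow at most polynomially along the imaginary axis.

\begin{lem}\label{ring-A}
\emph{(i)} In an algebraic basis of $\sH_E$ the matrices of $u$ and $u^{-1}$ have entries in $\sA$.

\emph{(ii)} If $f(s)$ and $f(\lambda s)$ both lie in $\sA$ and $\lambda\notin\R$, then $f$ is rational.
\end{lem}

\begin{proof}
(i) Let $(v_i)$ be the basis. For either sign put $\Omega=(\xi_j^\pm(v_i))$ and $\hat\Omega=(\hat\xi_j^\pm(v_i))$, with rows indexed by $j$. By Lemma~\ref{algebraic}, the matrix of $u$ differs by an invertible rational factor from the matrix which expresses the $\bar v_i$ through the $v_i$. That matrix is
\[
\Omega^{-1}\Omega^*=\hat\Omega^{-1}\operatorname{diag}(|c_j|^{-2s})\,\hat\Omega^*.
\]
The entries of this matrix and of its inverse are quotients of entire functions of exponential type. Lemma~\ref{tame} bounds them on each half of the imaginary axis, if we use the corresponding sign. It also shows that $\Omega$ is holomorphic and invertible for large $|s|$ with $|\arg s|\le\pi/4$. By \eqref{mellin}, $\Omega(s)^{-1}\Omega(s+1)$ is rational. So $\Omega$ and $\Omega^*$ are holomorphic and invertible outside a horizontal strip.

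(ii) The poles of $f$ lie in two non-parallel strips, so there are finitely many. After multiplication by a polynomial $f$ is entire. Being a quotient of entire functions of exponential type, it is then of exponential type. It grows polynomially on two distinct lines, which bound four sectors of opening less than $\pi$. By the Phragm\'en--Lindel\"of principle it is a polynomial.
\end{proof}

We translate these facts into the language of Lie algebras. Put $H=\bigoplus_qI^{0,q}\subset\sH$. Multiplication by $s$ maps $I^{p,q}$ isomorphically to $I^{p-1,q-1}$. Hence $\sH=H((s))$, and $M_0(s)=\C(s)\otimes H$ by Lemma~\ref{algebraic}. An element of $\Lie\bG_1$ of type $(-k,-l)$ acts on $\sH$ as $xs^k$ with $x\in\mathfrak{gl}(H)$. These operators span a graded Lie algebra
\[
\fL=\bigoplus_{k\ge0}\fa_ks^k\subset\mathfrak{gl}(H)[s],\qquad\fa_0=\C h,
\]
and $\log u$ acts through the $s$-adic completion of its part of positive degree. Put $\fg=\sum_k\fa_k$.

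If $H'\subset H$ is stable under $\fg$, then $H'((s))$ is algebraic and stable under $u$. By Proposition~\ref{irreducible}, $\fg$ acts irreducibly on $H$. Therefore
\begin{equation}\label{reductive}
\fg=\mathfrak z\oplus\fg_1\oplus\dots\oplus\fg_l,\qquad \fg_1\oplus\dots\oplus\fg_l=[\fg,\fg]\subset\sum_{k\ge1}\fa_k,
\end{equation}
where $\mathfrak z$ consists of scalars and the $\fg_i$ are simple. Since $d\ge2$, we have $l\ge1$.

For $X\in\fL$ let $X_i(s)$ be its component in $\fg_i[s]$. For every $\lambda\in\C^\times$ the homomorphism $X\mapsto X_i(\lambda)$ maps $\fL$ onto $\fg_i$. Call the pairs $(i,\lambda)$ and $(j,\mu)$ \emph{linked} if their homomorphisms have the same kernel. In that case there is an isomorphism $\theta:\fg_i\to\fg_j$ with
\begin{equation}\label{link}
X_j(\mu s)=\theta X_i(\lambda s)\qquad(X\in\fL),
\end{equation}
as one checks on homogeneous $X$. So linkage is preserved when $\lambda$ and $\mu$ are multiplied by the same number. Clearly $(i,\lambda)$ and $(j,\lambda)$ are linked only if $i=j$.

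\begin{prop}\label{real}
If $(i,\lambda)$ and $(j,\mu)$ are linked, then $\mu/\lambda$ is real. If in addition $i=j$, then $\mu=\pm\lambda$.
\end{prop}

\begin{proof}
We may take $\lambda=1$. Let $u_j(s)$ be the matrix of conjugation by $u$ on $\fg_j((s))$. By Lemma~\ref{ring-A}(i) it has entries in $\sA$. Applying \eqref{link} to $\log u$ gives $u_j(\mu s)=\theta u_i(s)\theta^{-1}$. Suppose $\mu\notin\R$. Then $u_j$ is rational by Lemma~\ref{ring-A}(ii). Take a non-zero nilpotent $x\in\fg_j$ and let $Y$ be its kernel in $\sH$. Both $Y$ and $u^{-1}Y=\ker(u^{-1}xu)$ are algebraic, which contradicts Proposition~\ref{irreducible}.

If $i=j$, then $\theta$ acts by $\mu^k$ on the projection of $\fa_k$ to $\fg_i$. By \eqref{reductive} these projections for $k\ge1$ span $\fg_i$, so $\det\theta$ is a positive power of $\mu$. But $\theta$ preserves the Killing form, so $\det\theta=\pm1$.
\end{proof}

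\section{Frobenius constants}\label{sec:frobenius}

We recall the definition from \cite[\S3]{BV}. Let $L=\sum_{j=0}^rq_j(t)D^{r-j}$, where the $q_j\in\Qb(t)$ are regular at $0$ and $q_0(0)\ne0$. Let $L^\vee=\sum(-D)^{r-j}q_j(t)$ be the adjoint operator and $I(s)=\sum q_j(0)s^{r-j}$ the indicial polynomial. There is a unique series $\Phi=\sum_{n\ge0}a_n(s)t^{n+s}$ with $a_0=1$ and $L\Phi=I(s)t^s$. Let $\rho$ be a root of $I$ such that $I(\rho+n)\ne0$ for all integers $n\ge1$, and expand
\[
\Phi=\sum_{n\ge0}\phi_{\rho,n}(t)(s-\rho)^n.
\]
A singular point $c\ne0,\infty$ is a \emph{reflection point} if the image of $\sigma_c-1$ on the solutions of $L$ is a line $\C\delta$. We call $L$ a \emph{Picard--Fuchs operator} if its connection is a direct summand of a Gau\ss--Manin connection as in Section~\ref{sec:hodge}.

\begin{assum}\label{L-assum}
$L$ is an irreducible Picard--Fuchs operator with a reflection point $c$, and:
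\begin{itemize}
\item[(i)] $c$ is not the only point of $\G_m$ with non-trivial local monodromy;
\item[(ii)] the local system of solutions is not isomorphic to its pull-back by $t\mapsto\zeta t$ for any $\zeta\ne1$;
\item[(iii)] a solution of $L^\vee$ which is single-valued near a point of $\G_m$ is holomorphic there.
\end{itemize}
\end{assum}

Condition (i) says that the monodromy is not hypergeometric \cite{BH}. The other two are normalizations. Condition (ii) excludes pull-backs by $t\mapsto t^k$. Pulling an operator back in this way only divides its $n$th constant by $k^n$. Condition (iii) is imposed at the point $c$ in \cite[Definition 21]{BV}. It can be achieved at all points by dividing $L$ on the left by a polynomial, which affects only the constants of those $\phi_{\rho,n}$ that are not solutions of $L$.

Continue the $\phi_{\rho,n}$ along a path from $0$ to $c$. The \emph{Frobenius constants} of the path are defined by
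\[
(\sigma_c-1)\phi_{\rho,n}=\kappa_{\rho,n}\,\delta.
\]
The path is \emph{direct} if it follows the segment $[0,c]$, with any detours made on one and the same side.

The exponent $\rho$ is rational. Let $M$ be the connection, with generator $m$, whose solutions $\langle m,\ve\rangle$ are the functions $t^\rho\psi$ with $L^\vee\psi=0$. Duality and twisting by $t^\rho$ preserve direct summands of Gau\ss--Manin connections. So $M$ satisfies Assumption~\ref{M-assum}, and $m\in M_0$ by (iii). The main theorem of \cite{BV} (Theorem 30, with the cycle used in its proof) states that, for a suitable scaling of $\delta$,
\begin{equation}\label{BV}
\sum_{n\ge0}\kappa_{\rho,n}s^n=I(s+\rho)\int_\gamma\langle m,\ve\rangle\,t^s\,\frac{dt}t .
\end{equation}
Here $\gamma$ follows the path, circles $c$ and returns, and $\ve$ is a rational section for which $\langle m,\ve\rangle$ is not $\sigma_c$-invariant. The right-hand side is $\xi(I(\rho-D)m)$ for a cycle $\xi$. So Definition~\ref{lift} provides motivic Frobenius constants $\kappa^\fm_{\rho,n}$. For a direct path the cycle is direct, and \eqref{BV} is non-zero by Lemma~\ref{tame}.

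We shall prove independence over large rings of periods. Let $\sC$ be a class of geometric objects. Write $\sP(\sC)$ for the ring generated by their motivic periods and those of $\Q(1)$, and $K_\sC$ for the subgroup of $\bG_1$ which acts trivially on all of them. We say that $\sC$ is \emph{small for $M$} if $\Lie K_\sC$ does not act on $\sH$ by scalars in $\K$. By \eqref{reductive} the empty class is small.

\begin{thm}\label{main}
Let $M$ satisfy Assumption~\ref{M-assum}, let $m\in M_0$ be defined over $\Qb$, and let $\xi$ be a cycle with $\xi(m)=\sum g_ns^n\ne0$. Let $\sC$ be small for $M$.
\begin{itemize}
\item[(i)] If $\xi$ is direct, there is $n_0$ such that the $g_n^\fm$, $n\ge n_0$, are algebraically independent over $\sP(\sC)$. In particular this holds for the Frobenius constants $\kappa^\fm_{\rho,n}$, along a direct path, of any operator satisfying Assumption~\ref{L-assum}.
\item[(ii)] For arbitrary $\xi$ the same holds with $n$ restricted to a finite union of arithmetic progressions of density at least $1/2$.
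\item[(iii)] If \emph{(P)} holds, then \emph{(i)} and \emph{(ii)} hold for the complex numbers $g_n$, over the field generated by the numerical values of $\sP(\sC)$.
\end{itemize}
\end{thm}

The proof occupies Section~\ref{sec:proof}. It gives no bound for $n_0$. In (iii) the scaling of $\delta$ does not matter, since adjoining one more number to the base field can only increase $n_0$.

\begin{cor}\label{depth}
Let $L$ satisfy Assumption~\ref{L-assum} and let $b\ge1$. All but finitely many of the constants $\kappa^\fm_{\rho,n}$ along a direct path are algebraically independent over the ring generated by the following motivic periods:
\begin{itemize}
\item[(a)] those of all geometric objects whose weights lie in an interval of length $b$;
\item[(b)] all multiple polylogarithms of depth at most $b$ at algebraic points.
\end{itemize}
Under \emph{(P)} the same is true of the numerical values.
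\end{cor}

\begin{proof}
By \eqref{reductive}, no term of the derived series of $\Lie\bU$ acts on $\sH$ by scalars. So it suffices to find one term which kills all the objects involved. For (a) this is clear, as $\Lie\bU$ lowers weights. The periods in (b) come from the objects spanned by iterated integrals of bounded length on a punctured line, with at most $b$ letters different from $dt/t$. The algebra $[\Lie\bU,\Lie\bU]$ kills logarithms. By Goncharov's coproduct formula \cite{Go} it therefore lowers the number of such letters.
\end{proof}

The ring in Corollary~\ref{depth} contains all zeta values already for $b=1$. Assumption~\ref{L-assum}(i) cannot be dropped, since for a hypergeometric operator the series \eqref{BV} is a quotient of classical gamma functions \cite[Proposition 26]{BV}.

\begin{ex}[elliptic curves and K3 surfaces]\label{apery}
Consider the operators
\begin{align*}
&D^2-t(11D^2+11D+3)-t^2(D+1)^2,\\
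&D^3-t(34D^3+51D^2+27D+5)+t^2(D+1)^3
\end{align*}
of \cite[Examples 28, 29]{BV}. They are irreducible, and they belong to one of Beauville's families and to Ap\'ery's pencil of K3 surfaces respectively. Each has two reflection points in $\G_m$, of different absolute values. Each satisfies $L^\vee=\pm L$ and has non-negative local exponents at these points. So Assumption~\ref{L-assum} holds. Only finitely many $\kappa^\fm_{0,n}$ are polynomials in zeta values. If all of them are multiple zeta values, as the numerical evidence suggests, then their depth tends to infinity.
\end{ex}

\begin{ex}[one half is optimal]
Take the connection of rank one attached to $\omega=dt/\sqrt{t(1-2t)(2-t)}$. Then $d=2$, and $\int_0^{1/2}t^s\omega$ comes from a direct cycle. So almost all of the periods $\int_0^{1/2}(\log t)^n\omega$ are algebraically independent in the sense of the theorem. On the other hand, the substitution $t\mapsto1/t$ shows that the gamma function $\int_{1/2}^2t^s\omega$ is even. Hence the density in Theorem~\ref{main}(ii) cannot be improved.
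\end{ex}

\section{Proof of the algebraic independence}\label{sec:proof}

We shall show that the functions $g_n^\fm$ have independent differentials along the orbit of $K_\sC$. If they did not, the following lemma would produce a functional equation, which the results of Section~\ref{sec:asymptotics} will exclude.

Let $\Lambda\subset\C^\times$ be a finitely generated group containing $-1$, and let $\mu_e$ be its torsion subgroup. For $\lambda\in\Lambda$ and $f\in\K$ put $([\lambda]f)(s)=f(\lambda s)$. Let $\sR$ be the ring of operators on $\K$ given by finite sums $P=\sum a_\lambda[\lambda]$ with $a_\lambda\in\K$. The $a_\lambda$ are unique, by the independence of field automorphisms. The \emph{support} of $P$ is the set of $\lambda$ with $a_\lambda\ne0$.

\begin{lem}\label{ore}
For a subset $\sQ\subset\sR$ put
\[
Z=\sum_{Q\in\sQ}Q\,\C[[s]],\qquad A=\{P\in\sR:PQ=0\text{ for all }Q\in\sQ\}.
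\]
There are an integer $n_0$ and a set $J$ of residue classes modulo $e$ with the following properties. For an element of $Z$, the coefficients of $s^n$ with $n\ge n_0$ and $n\bmod e\in J$ can be prescribed arbitrarily. If $A=0$, then $|J|=e$. If the support of every non-zero $P\in A$ contains a pair $\pm\lambda$, then $|J|\ge e/2$.
\end{lem}

\begin{proof}
Write $\Lambda=\mu_e\times\Lambda_0$ and $\K_0=\C((s^e))$. Let $\sR_0$ be the ring of operators on $\K_0$ generated by $\K_0$ and $\Lambda_0$. It is an iterated skew Laurent polynomial ring over a field. So it is a Noetherian domain and has a skew field of fractions, in which denominators can be cleared on either side. By Galois theory $\K$ and $\mu_e$ generate $\operatorname{End}_{\K_0}\K$. Hence the basis $1,s,\dots,s^{e-1}$ identifies $\sR$ with the ring of $e\times e$ matrices over $\sR_0$.

A non-zero $b\in\sR_0$ satisfies
\[
b(s^{ek})=\Bigl(\sum_{\lambda\in\Lambda_0}b_\lambda\lambda^{ek}\Bigr)s^{ek+\nu}+\text{higher terms},
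\]
with a fixed $\nu$ and constants $b_\lambda$ not all zero. No quotient of two distinct $\lambda^e$ is a root of unity. By the Skolem--Mahler--Lech theorem \cite{Le}, the sum in brackets is non-zero for large $k$. Thus $b$ maps $s^{ek}\C[[s^e]]$ onto $s^{ek+\nu}\C[[s^e]]$ for all large $k$.

Put the columns of all $Q\in\sQ$ side by side, and let $\varrho$ be the rank of this matrix over the skew field. Choose an invertible $\varrho\times\varrho$ submatrix $B$, and let $J$ be its set of rows. Clearing denominators in $B^{-1}$ gives a matrix $C$ over $\sR_0$ with $BC=b\cdot1$ and $b\ne0$. Apply the chosen columns to $C\psi$, where $\psi\in\K_0^\varrho$ has high order at $s=0$. The result lies in $Z$, and its components in $J$ are $b\psi$. This proves the first property.

The set $A$ consists of the matrices whose rows lie in a left $\sR_0$-module of rank $e-\varrho$. So $A=0$ implies $\varrho=e$. For the last assertion, regard $\sR$ as a left module over its subring generated by $\K_0$ and $\Lambda_0$. This subring is a copy of $\sR_0$ and acts on each row through an automorphism of $\sR_0$. So $\sR$ has rank $e^2$ and $A$ has rank $e(e-\varrho)$. Let $R\subset\mu_e$ be a set of representatives modulo $\pm1$. The operators supported on $R\Lambda_0$ form a submodule of rank $e^2/2$. By hypothesis it meets $A$ only in $0$, whence $\varrho\ge e/2$.
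\end{proof}

\begin{prop}\label{open}
Let $\xi$ and $m$ be as in Theorem~\ref{main}, and put $\ell(X)=\xi(Xm)\in\K$ for $X\in\mathfrak{gl}(H)[s]$. Let $\fk$ be a graded ideal of $\fL$ which does not consist of scalars. There are $n_0$ and a finite union $\mathcal N$ of arithmetic progressions, of density at least $1/2$, such that the coefficients of $s^n$ in $\ell(X)$, for $n\ge n_0$ and $n\in\mathcal N$, are linearly independent functions of $X\in\fk$. If $\xi$ is direct, one can take $\mathcal N=\Z$.
\end{prop}

\begin{proof}
\emph{Step 1: multiplication by a power of $s$.} The values of $\fk$ at $s=1$ form a non-central ideal of $\fg$. So we may replace $\fk$ by $[\fk,\fk]$, which is non-zero and lies in $\bigoplus\fg_i[s]$. Let $I_0$ be the set of $i$ for which $\fk$ has a non-zero component in $\fg_i[s]$. Choose $i_0\in I_0$ with $a=\dim\fg_{i_0}$ maximal.

By the theorem of Formanek and Razmyslov \cite{Fo,Ra}, there is a multilinear non-commutative polynomial whose values on $a\times a$ matrices are scalars, not all zero. It vanishes on smaller matrices, as one sees by placing them in a corner. Consider non-empty products of operators $\operatorname{ad}X$, with $X\in\fL$ homogeneous of positive degree. By \eqref{reductive} and Burnside's theorem, their values at $s=1$ span $\operatorname{End}(\fg_{i_0})$. Substitute suitable products into the polynomial. We obtain an operator $\Theta$ which preserves $\fk$ and acts on $\fg_i[s]$, for $i\in I_0$, as multiplication by
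\[
\beta_is^N,\qquad N\ge1,\quad\beta_i\in\C,\quad\beta_{i_0}\ne0.
\]
Put $I=\{i\in I_0:\beta_i\ne0\}$ and $\fk'=\Theta\fk$. Then $\fk'$ is a graded ideal of $\fL$ whose non-zero components are those in $I$.

Let $\Lambda$ be generated by $-1$ and the $N$th roots of the $\beta_i$, $i\in I$. For $X\in\fk'$ put
\[
Q_X=\frac1N\sum_{i\in I}\ell(X_i)\sum_{\lambda^N=\beta_i}[\lambda]\ \in\sR.
\]
Then $Q_X(s^{Nk})=\ell(\Theta^kX)$ for $k\ge0$, and $Q_X(s^k)=0$ if $N\nmid k$. Apply Lemma~\ref{ore} to the set of all $Q_X$. The space $Z$ lies in the $s$-adic closure of $\ell(\fk)$. So it suffices to consider a non-zero $P=\sum a_\lambda[\lambda]$ in $A$, and to show that its support $\Lambda_P$ contains a pair $\pm\lambda$ and that $\xi$ is not direct.

\emph{Step 2: a functional equation.} We have $P\ell(X)=PQ_X(1)=0$ for $X\in\fk'$. For $X$ homogeneous of degree $k$, division by $s^k$ turns this into
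\begin{equation}\label{relation}
\sum_{(i,\lambda)\in I\times\Lambda_P}a_\lambda\,[\lambda]\,\ell(x_{i,\lambda})=0,\qquad x_{i,\lambda}=X_i(\lambda)\in\fg_i.
\end{equation}
By linearity \eqref{relation} holds on the whole image of $\fk'$ in $\prod_{I\times\Lambda_P}\fg_i$.

The image of $\fL$ in this product maps onto every factor. By Goursat's lemma it is a product of simple Lie algebras, one for each linkage class in $I\times\Lambda_P$, each embedded diagonally. The image of $\fk'$ is an ideal of it which also maps onto every factor. So the two images coincide. Thus \eqref{relation} holds on each diagonal separately.

We look for a class with at most two elements. By Proposition~\ref{real} there are numbers $w_i>0$ such that $w_i|\lambda|=w_j|\mu|$ whenever $(i,\lambda)$ and $(j,\mu)$ are linked. To define them, choose one index $i'$ in each set of mutually linked indices, and put $w_i=|\mu|$ if $(i,1)$ is linked to $(i',\mu)$. Now take $i\in I$ with $w_i$ maximal and $\lambda\in\Lambda_P$ with $|\lambda|$ maximal. A pair $(j,\mu)\in I\times\Lambda_P$ linked to $(i,\lambda)$ has $|\mu|=|\lambda|$. By Proposition~\ref{real} it has $\mu=\pm\lambda$. So the class of $(i,\lambda)$ contains at most one further element, and that element has the form $(j,-\lambda)$.

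If there is no further element, \eqref{relation} gives $\ell(\fg_i)=0$. Otherwise $\pm\lambda\in\Lambda_P$, and there are $f\in\K$ and an isomorphism $\theta:\fg_i\to\fg_j$ with
\begin{equation}\label{reflection}
\ell(x)(s)=f(s)\,\ell(\theta x)(-s)\qquad(x\in\fg_i).
\end{equation}

\emph{Step 3: conclusion.} The vectors $xm$, $x\in\fg_i$, span a subspace of $M_0(s)$ of dimension at least two. Indeed, otherwise the annihilator of $m$ in $\fg_i\otimes\overline{\C(s)}$ would have codimension at most one. It would then be the whole algebra, or a Borel subalgebra of $\mathfrak{sl}_2$. In either case $\fg_i$ would kill $m$. But $\fg_i$ is a non-zero ideal of an irreducible algebra, so it kills no non-zero vector.

Choose $x,y\in\fg_i$ with $xm$, $ym$ independent over $\C(s)$. By Lemma~\ref{simple}(i), the meromorphic functions $\ell(x)$, $\ell(y)$ are independent over $\C(s)$. In particular $\ell(\fg_i)\ne0$, so $\pm\lambda\in\Lambda_P$ and \eqref{reflection} holds. It gives
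\[
\frac{\ell(x)}{\ell(y)}(s)=\frac{\ell(\theta x)}{\ell(\theta y)}(-s).
\]
Suppose that $\xi=\xi^\pm_{c,\ve}$ is direct. The factor $c^s$ cancels in each quotient. By Lemma~\ref{tame} the left-hand side is tame in $\Sigma^\pm$ and the right-hand side is tame in $-\Sigma^\pm$. These two sectors cover all directions. So $\ell(x)/\ell(y)$ is rational, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $K_\sC$ is normal in $\bG$, so its Lie algebra is stable under $\bT$. Its homogeneous elements span a graded ideal $\fk$ of $\fL$. Since $\sC$ is small, $\fk$ does not consist of scalars. Take $n_0$ and $\mathcal N$ from Proposition~\ref{open}, and distinct $n_1,\dots,n_k\ge n_0$ in $\mathcal N$.

Any finite subset of $\sP(\sC)$ consists of periods of one object $V'$, a direct sum of $\Q(1)$ and members of $\sC$. Let $V=V'\oplus V_j$ with $j$ large, and consider
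\[
\sT(V)\longrightarrow\sT(V')\times\mathbb A^k,
\]
given by the projection and by $g^\fm_{n_1},\dots,g^\fm_{n_k}$. The projection is smooth and contracts the orbit $K_\sC\Pi$. By \eqref{orbit}, the derivative of $g_n^\fm$ at $\Pi$ in a direction which acts on $\sH$ by $X\in\fk$ is the coefficient of $s^n$ in $\ell(X)$. By Proposition~\ref{open}, the $g^\fm_{n_i}$ have independent differentials along the orbit. So the displayed map is submersive at $\Pi$. Its target is irreducible, and hence the map is dominant. This proves (i) and (ii).

Finally, suppose that the numbers $g_{n_1},\dots,g_{n_k}$ satisfy a polynomial relation whose coefficients are numerical values of periods of $V'$. By (P) the corresponding motivic period vanishes on $K_\sC\Pi$. On this orbit the coefficients are constant and the $g^\fm_{n_i}$ have independent differentials. So the coefficients are zero, which proves (iii).
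\end{proof}

\begin{remark}
The argument also describes the projection $\bigoplus\mathfrak b_ks^k$ of $\fL$ to $\fg_i[s]$. A central polynomial, as in Step 1, shows that it is stable under multiplication by $s^N$ for some even $N$. So the spaces $\mathfrak b_k$ are eventually periodic. Their eventual values can be read off from the image of $\fL$ in $\fg_i[s]/(s^N-1)$, which is given by Goursat's lemma and Proposition~\ref{real}. Either $\mathfrak b_k=\fg_i$ for all large $k$, or there is an automorphism $\theta$ of $\fg_i$ with $\theta^2=1$ such that $\mathfrak b_k=\ker(\theta-(-1)^k)$ for all large $k$. In high degrees the Galois action is thus that of a loop algebra, possibly twisted by $s\mapsto-s$.
\end{remark}

\section{Hodge--Tate structures and Frobenius constants}\label{sec:tate}

A mixed Hodge structure is \emph{Hodge--Tate} if only types $(p,p)$ occur in it. Let $\sP_{HT}$ be the ring of motivic periods of all geometric Hodge--Tate objects. It contains all multiple zeta values, and all multiple polylogarithms at algebraic points.

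Let $L$ satisfy Assumption~\ref{L-assum}, and suppose that the connection $M$ of Section~\ref{sec:frobenius} comes from a rational subvariation $\M\subset\E$. Write $j$ for the inclusion of $U$ in $\G_m$ or in $\P^1$, and put
\[
B=H^1(\G_m,j_*\M).
\]
This is a mixed Hodge structure of dimension $d$. Since $\M$ is irreducible and non-constant, there is an exact sequence
\begin{equation}\label{B}
0\to H^1(\P^1,j_*\M)\to B\to H^1(\Delta_0^*,\M)\oplus H^1(\Delta_\infty^*,\M)\to0.
\end{equation}
The two groups on the right are the coinvariants of local monodromy on the limiting mixed Hodge structures at $0$ and $\infty$, twisted by $\Q(-1)$.

\begin{cor}\label{tate}
If $B$ is Hodge--Tate, then every $\kappa^\fm_{\rho,n}$ lies in $\sP_{HT}$. Otherwise all but finitely many of the $\kappa^\fm_{\rho,n}$ along a direct path are algebraically independent over $\sP_{HT}$, and under \emph{(P)} the same is true of the numerical values.
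\end{cor}

\begin{proof}
The group $B_k=H^1(\G_m,j_*\M\otimes\sL_k)$ is the kernel, in $H^1(U,\M\otimes\sL_k)$, of restriction to the punctured disks about $S$. So it is a subobject of $V_k$ which contains the classes of $M_0$. The sheaf $j_*\M$ on $\G_m$ has no $H^0$ and no $H^2$. Hence $B_{k,\C}$ is free over $\C[s]/s^k$, and $B_k$ is an iterated extension of $B,B(1),\dots,B(k-1)$. Thus $\varprojlim B_{k,\C}$ is a lattice in $\sH$ whose reduction modulo $s$ is $B_\C$.

If $B$ is Hodge--Tate, then so is $B_k$, and $\kappa^\fm_{\rho,n}$ is a period of $B_k\oplus\Q(1)$ for large $k$. If it is not, then $h$ has two opposite non-zero eigenvalues on $B_\C$, so $h$ does not act on $\sH$ by a scalar. But $h$ kills every Hodge--Tate structure. The class of these is therefore small for $M$, and Theorem~\ref{main} applies.
\end{proof}

\begin{ex}[extremal families]
For both operators of Example~\ref{apery} we have $d=2$, and the monodromy at $0$ and at $\infty$ is maximally unipotent. So the two local groups in \eqref{B} have dimension one, and $H^1(\P^1,j_*\M)=0$. Hence $B$ is Hodge--Tate. The same count applies to any of Beauville's families when two of its four singular fibres are placed at $0$ and $\infty$. We do not prove here that the resulting Hodge--Tate periods are multiple zeta values.
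\end{ex}

\begin{ex}[moving the point at infinity]
Ap\'ery's pencil is given by $1-tf(x_1,x_2,x_3)=0$ for a Laurent polynomial $f$, see \cite[Example 29]{BV}. Replace $f$ by $f+1$. The surfaces are the same, but the coordinate changes from $t$ to $t/(1+t)$. The singular points in $\G_m$ become $1$ and $(18\pm12\sqrt2)^{-1}$, and the fibre at $\infty$ is now a smooth K3 surface. Normalize the operator as in Assumption~\ref{L-assum}(iii) and take $\rho=0$. The group $H^1(\Delta_\infty^*,\M)$ contains a class of type $(3,1)$, so $B$ is not Hodge--Tate. By Corollary~\ref{tate}, only finitely many motivic Frobenius constants of this operator along a direct path are multiple zeta values.
\end{ex}

\end{document}
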